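# The Relay Channel with Noncausal State at Source: Capacity to Within an Optimal Half Bit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the relay channel whose state is known noncausally to the source and to no other terminal. For the discrete memoryless model we give a lower bound that contains the input-description bound of Zaidi, Shamai, Piantanida and Vandendorpe, and a new upper bound. For the Gaussian model, both of their lower bounds can be arbitrarily far from capacity. We give a closed-form rate that is within half a bit of the cut-set bound for all powers, noise levels and interference strengths. We prove that this constant is optimal: the worst-case loss of capacity caused by the interference is exactly half a bit. We also find the exact limiting capacity for strong interference and a relay much less noisy than the destination, uniformly in the powers. For the degraded channel with strong interference, our bounds differ by at most 0.085 bit and meet at high signal-to-noise ratio.

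## I. Introduction

A source sends a message to a destination over a memoryless relay channel (RC) governed by an i.i.d. state. The source sees the whole state sequence in advance. The relay and the destination see only their channel outputs. Following Zaidi, Shamai, Piantanida and Vandendorpe [1], we call this the *RC with informed source*. In the Gaussian version the state is an additive interference, which would cost nothing if there were no relay. This paper determines how much it can cost when there is one.

### A. Background and Related Work

Gel'fand and Pinsker [2] found the capacity of the single-user channel with noncausal state at the encoder, and Costa [3] showed that additive Gaussian interference does not reduce it. Costa's conclusion extends to the degraded Gaussian RC of Cover and El Gamal [4] when the source and the relay are both informed [5].

For an uninformed relay, the closest work is [1]; theorem numbers and comparisons refer to its arXiv version. It gives two schemes. In one the source describes the state, and in the other it describes the input that an informed relay would send. The resulting Gaussian rates are optimal when the relay noise tends to infinity and to zero, respectively, with all other parameters fixed. For the general Gaussian model they are compared with the cut-set bound.

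Song and Devroye [6] obtain a half-bit approximation for a two-hop network with no direct link and no interference at the relay. Quantized Gel'fand–Pinsker inputs are also used over noiseless source–relay links in [7]. Orthogonal components with structured interference are treated in [8], and semi-deterministic channels with an informed destination in [9].

Without a state, the cut-set bound of the Gaussian RC is within half a bit of capacity (see, e.g., [10]), and El Gamal, Gohari and Nair [11] showed that it is not tight. Their converse applies here once the state is revealed to all terminals, but it then cannot detect a loss caused by the state.

### B. Main Contributions

Let $Q$ be the interference power, and let $N_2,N_3$ be the noise powers at the relay and the destination.

1. The capacity exceeds the cut-set bound minus $1/2$ bit for all parameters (Theorem 3). Our rate is never below that of [1, Theorem 5], and it can exceed both Gaussian rates of [1] by an unbounded amount.
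2. The constant $1/2$ cannot be lowered, even if the cut-set bound is replaced by the interference-free capacity (Corollary 2).
3. For strong interference and $N_2/N_3\to0$, the capacity is
$$\max_{0\le\rho\le1}\ \frac12\log\left(1+\left[\frac{N_2}{(1-\rho^2)P_1}+\frac{N_3-N_2}{P_1+P_2+2\rho\sqrt{P_1P_2}}\right]^{-1}\right)+o(1),$$
uniformly in the source and relay powers $P_1,P_2$. For the degraded channel with strong interference, the same expression is accurate to 0.085 bit at every noise ratio and is asymptotically exact at high signal-to-noise ratio (Corollary 1).

Two features of our scheme account for the gains. The source corrects part of the quantization error of the relay, and the relay uses what it has heard of the past interference to shorten the description of its next input.

### C. Outline and Notation

Section II defines the model. Sections III and IV treat the discrete memoryless and Gaussian channels. Section V gives examples and Section VI concludes. The longer proofs are in the Appendix.

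Logarithms are to base 2. We write $\psi(x)=\frac12\log(1+x)$, $\bar\alpha=1-\alpha$, $[x]^+=\max(x,0)$, $X_i^j=(X_i,\dots,X_j)$ and $X^j=X_1^j$.

## II. System Model and Definitions

The channel is a memoryless law $P_{Y_2Y_3|X_1X_2S}$. The source and the relay send $X_1$ and $X_2$, and the relay and the destination receive $Y_2$ and $Y_3$. The states are i.i.d. with law $P_S$. They are independent of the message $W$, which is uniform on $\{1,\dots,2^{nR}\}$.

A code consists of a source encoder $X_1^n(W,S^n)$, relay encoders $X_{2,i}(Y_2^{i-1})$ and a decoder $\hat W(Y_3^n)$. The capacity $C$ is the supremum of the rates $R$ at which $\Pr(\hat W\ne W)$ can be made to vanish as $n\to\infty$.

## III. The Discrete Memoryless RC with Informed Source

All channel alphabets are finite in this section.

### A. Lower Bound on Channel Capacity: Sequential Input Description

Fix $k\ge1$ and a law $P_{U^kVX_1^kX_2^k|S^k}$. Let $S^k$ be i.i.d. with law $P_S$, and let $(Y_2^k,Y_3^k)$ be produced by $k$ uses of the channel. For $1\le j\le k$ put
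$$R_j=\min\{I(U_j;Y_3^k|U^{j-1}),\ I(U_j;X_2^j,Y_2^j|U^{j-1})\}-I(U_j;S^k|U^{j-1}),\tag{1}$$
$$D_j=\big[I(X_{2,j};S^k,U^k|U^{j-1},X_2^{j-1})-I(X_{2,j};Y_2^{j-1}|U^{j-1},X_2^{j-1})\big]^+.\tag{2}$$
The second entry of the minimum is omitted when $j=k$.

**Theorem 1.** *If every $R_j$ is positive and*
$$\sum_{j=1}^kD_j<I(V;Y_2^k|X_2^k)-I(V;S^k,U^k|X_2^k),\tag{3}$$
*then $C\ge\frac1k\sum_jR_j$.*

**Proof:** See Appendix A. The proof also covers the Gaussian channel of Section IV, for jointly Gaussian variables that have finite mutual informations and meet the power constraints in expectation.

**Remark 1.** For $k=1$, the rate $I(U;Y_3)-I(U;S)$ is achievable whenever
$$I(X_2;S,U)<I(V;X_2,Y_2)-I(V;X_2,S,U).$$
This contains [1, Theorem 2]: take $V=U_R$ and $X_2=\hat X$, and use the Markov chain $\hat X-X-(U,S)-U_R$ imposed there. Unlike that theorem, it lets $X_1$ depend on the quantized input $X_2$.

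### B. Upper Bound on Channel Capacity

**Theorem 2.** *The capacity satisfies*
$$C\le\sup\min\big\{I(U;Y_3)-I(U;S),\ \ I(X_1,X_2;Y_2,Y_3|S)-I(U,X_2;S,Y_2|Y_3)\big\},$$
*where the supremum is over laws of the form $P_S\,P_{X_1X_2|S}\,P_{Y_2Y_3|X_1X_2S}\,P_{U|SX_1X_2Y_2}$.*

**Proof:** See Appendix B.

**Remark 2.** The variable $U$ consists of the message, the past states and the future outputs of the destination. This reverses the time order used in [1, Theorem 3]. Future destination outputs are also used in [11].

## IV. The Gaussian RC with Informed Source

### A. System Model

The outputs are
$$Y_2=X_1+S+Z_2,\qquad Y_3=X_1+X_2+S+Z_3.$$
Here $S\sim\mathcal N(0,Q)$, $Z_2\sim\mathcal N(0,N_2)$ and $Z_3\sim\mathcal N(0,N_3)$. The inputs obey $\sum_iX_{1,i}^2\le nP_1$ and $\sum_iX_{2,i}^2\le nP_2$. We allow $Q\ge0$, and the other parameters are positive. Put $\nu=N_2/N_3$.

In the *general model* of [1], $Z_2$ and $Z_3$ are independent. In the *degraded model*, $\nu<1$ and $Z_3-Z_2$ is independent of $Z_2$. Statements apply to both models unless one is named.

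All maxima below are over the pairs $(p,q)$ with
$$0\le p\le P_1,\qquad 0\le q\le\big(\sqrt{P_1-p}+\sqrt{P_2}\big)^2.\tag{4}$$
The source and the relay send power $q$ coherently, and the source sends power $p$ on its own. We abbreviate
$$a=p/N_2,\qquad b=q/N_3,\qquad c=p/N_3=\nu a.$$
Revealing the state to all terminals and applying the cut-set bound [4] gives
$$C\le R^{\rm cut}:=\max\psi\big(c+\min\{a,b\}\big).$$
For $\nu<1$ we also define, with $0/0=0$,
$$R^*:=\max\psi\Big(\frac{a(b+c)}{a+b}\Big).$$
This is the expression displayed in Section I-B.

### B. Lower Bounds on Channel Capacity

**Theorem 3.** *For all parameters,*
$$C\ \ge\ R^{\rm lo}:=\max\frac12\log\frac{(1+a)(1+b+c)}{1+a+b}\ >\ R^{\rm cut}-\frac12.$$

**Proof:** We use Costa's computation in the following form. Let $T\sim\mathcal N(0,P)$ be independent of a random vector $H$, let $J$ be a function of $H$, and let $Z\sim\mathcal N(0,N)$ be independent of $T$. With $\gamma=P/(P+N)$ and $V=T+\gamma J$,
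$$h(V|H)-h(V|T+J+Z)\ \ge\ h(T)-h(\bar\gamma T-\gamma Z)=\psi(P/N).\tag{5}$$

By continuity we may assume $p,q>0$. Given independent centered variables $X'$ and $X_c$ of variances $p$ and at most $q$, set
$$X_2=\beta X_c,\qquad X_1=X'+\bar\beta X_c,\qquad\beta=\frac{\sqrt{P_2}}{\sqrt{P_1-p}+\sqrt{P_2}}.\tag{6}$$
These inputs meet the power constraints by (4).

Fix $0<\alpha<a/(1+a)$. Let $X',G,G'$ be centered Gaussians of variances $p,\alpha q,\bar\alpha q$, independent of each other and of $S$. Put $X_c=G+G'$ and $T=G+X'$. We apply Theorem 1 with $k=1$.

Since $Y_3=T+S+(G'+Z_3)$, Costa's choice $U=T+\gamma S$ gives
$$R_1\ge\psi\Big(\frac{p+\alpha q}{N_3+\bar\alpha q}\Big)=\frac12\log\frac{1+b+c}{1+\bar\alpha b}.\tag{7}$$
The description rate is
$$D_1=I(X_c;T)=\frac12\log\frac{p+\alpha q}{p+\alpha\bar\alpha q}.$$

The residual $X''=X'-\mathbb E[X'|T,X_c]$ is independent of $(S,U,X_2)$ and has variance $p\alpha\bar\alpha q/(p+\alpha\bar\alpha q)$. Moreover $Y_2=X''+J+Z_2$, where $J$ is a linear function of $(S,U,X_2)$. Choose $V$ as in (5) for the signal $X''$. The right side of (3) is then at least
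$$\psi\Big(\frac{\operatorname{Var}X''}{N_2}\Big)=\frac12\log\frac{p+(1+a)\bar\alpha\,\alpha q}{p+\alpha\bar\alpha q}.$$
This exceeds $D_1$ because $(1+a)\bar\alpha>1$. Letting $\alpha\uparrow a/(1+a)$ in (7) proves $C\ge R^{\rm lo}$.

Finally, take a pair $(p,q)$ attaining $R^{\rm cut}$, and lower $q$ if necessary so that $b\le a$. Then $R^{\rm cut}=\psi(b+c)$ and $(1+a)/(1+a+b)>1/2$. ∎

**Remark 3.** The rate $R^{\rm lo}$ is at least that of [1, Theorem 5]. Given the parameter $\gamma$ of that theorem, put
$$d=\frac{N_2}{N_2+\gamma P_1},\qquad p=(\gamma+\bar\gamma d)P_1,\qquad q=\big(\sqrt{P_1-p}+\sqrt{P_2}\big)^2.$$
Both rates then have the form $\frac12\log\frac{N_3+p+q}{N_3+e}$. In [1], $e=dP_2+\gamma P_1$, and here $e=q/(1+a)$. By Cauchy–Schwarz,
$$q\le(dP_2+\gamma P_1)\Big(\frac1d+\frac{\bar\gamma dP_1}{N_2}\Big)=(dP_2+\gamma P_1)(1+a).$$

The next theorem compares the capacity with $R^*$. Its last term is obtained from Theorem 1 with large $k$.

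**Theorem 4.** *There is a function $\epsilon(\nu)$ of $\nu$ alone, with $\epsilon(\nu)\to0$ as $\nu\to0$, such that every channel with $\nu<1$ satisfies*
$$C\ \ge\ R^*-\min\Big\{\tfrac12\log\tfrac98,\ \ \psi\big(2^{-2R^*}\big),\ \ \epsilon(\nu)\Big\}.$$

**Proof:** See Appendix C.

### C. Upper Bounds on Channel Capacity

For $Q>0$ put
$$\Delta_Q=\frac12\log\frac{(\sqrt Q+\sqrt{P_1}+\sqrt{P_2})^2+N_3}{Q}.$$
By *strong interference* we mean $Q/(P_1+P_2+N_3)\to\infty$, so that $\Delta_Q\to0$.

**Theorem 5.** *Let $\nu<1$ and $Q>0$. In the degraded model,*
$$C\le R^*+\Delta_Q.$$
*In the general model,*
$$C\le R^*+\Delta_Q+\frac12\log\frac1{1-\sqrt\nu}.$$

**Proof:** See Appendix D.

### D. Capacity for Some Special Cases

Theorems 4 and 5 together give the following.

**Corollary 1.** *Along any sequence of channels with strong interference and $N_2/N_3\to0$,*
$$C-R^*\to0.$$
*In the degraded model, $R^*-0.085\le C\le R^*+\Delta_Q$ for all $Q>0$. In that model, $C-R^*\to0$ also holds along any sequence with strong interference and $R^*\to\infty$.*

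The powers may vary arbitrarily along these sequences. In particular, the source–relay link may remain a bottleneck, which does not happen in the limit $N_2\to0$ considered in [1].

Let $C_0$ be the capacity of the same channel with $Q=0$.

**Corollary 2.** *In each of the two models, with suprema over all parameters,*
$$\sup\,(R^{\rm cut}-C)=\sup\,(C_0-C)=\tfrac12.$$

**Proof:** Theorem 3 and $C_0\le R^{\rm cut}$ bound both suprema by $1/2$. For the reverse inequality, let $t\to\infty$ in
$$P_1=t,\qquad P_2=t^2,\qquad N_2=1/t,\qquad N_3=1,\qquad Q=t^4.\tag{8}$$
Decode-and-forward with independent inputs [4] gives $C_0\ge\psi(t^2)\ge\log t$.

Every pair in (4) has $a\le t^2$ and $b+c\le(t+\sqrt t)^2$. Hence
$$\frac{a(b+c)}{a+b}\le(1+\nu)\Big(\frac1a+\frac1{b+c}\Big)^{-1}\le(1+o(1))\frac{t^2}2.$$
The pair $(P_1,P_2)$ gives at least $t^2/2$, so $R^*=\log t-\frac12+o(1)$. By Corollary 1, $C=\log t-\frac12+o(1)$. ∎

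## V. Numerical Examples and Discussion

On the family (8) the bounds compare as follows.

| Quantity | Value as $t\to\infty$ |
|---|---|
| State description, [1, Theorem 6] | at most $\frac12\log t+O(1)$ |
| Input description, [1, Theorem 5] | at most $\frac34\log t+O(1)$ |
| $R^{\rm lo}$ and the capacity | $\log t-\frac12+o(1)$ |
| $C_0$ and $R^{\rm cut}$ | $\log t+o(1)$ |

For the first row, the state distortion in [1, Theorem 6] is at least $t^4/(1+t^2)$ and the factor $\xi$ there tends to 1. The cooperative term is therefore $O(1)$, and the other two terms sum to at most $\psi(P_1/N_3)$. For the second row, in the notation of Remark 3,
$$dP_2+\gamma P_1\ge2\sqrt{P_2N_2}-N_2=2\sqrt t-1/t.$$

Next fix $P_1/N_2=s_1$ and $P_2/N_3=s_2$, and let $\nu\to0$ under strong interference. Corollary 1 gives
$$C\to\frac12\log\Big(1+\frac{s_1s_2}{s_1+s_2}\Big).$$
For $s_1=s_2=3$ this is 0.661 bit, while $R^{\rm cut}\to1$ and $R^{\rm lo}\to0.596$. The gain over $R^{\rm lo}$ comes from the relay's observation of past interference. A related benefit of strictly causal state information was found for a multiaccess channel in [12].

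## VI. Conclusion

Interference known only to the source costs the Gaussian RC less than half a bit, and no smaller constant is valid. Under strong interference, our bounds meet when the relay is much less noisy than the destination, and in the degraded model also at high signal-to-noise ratio. We have not determined the exact capacity at arbitrary fixed parameters. In the general model, that problem includes the ordinary Gaussian RC as the case $Q=0$.

## Appendix

### A. Proof of Theorem 1

We use the conditional Poisson matching lemma of Li and Anantharam [13, Lemma 2]. For a $\sigma$-finite measure $\mu$, a single Poisson process provides a sample $\tilde B_P\sim P$ for each probability measure $P\ll\mu$. Let $A$ be independent of the process, let $B=\tilde B_{P(\cdot|A)}$, and let $O$ be conditionally independent of the process given $(A,B)$. The lemma states that for any kernel $P'(\cdot|O)\ll\mu$,
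$$\Pr\big(\tilde B_{P'(\cdot|O)}\ne B\big)\le\mathbb E\min\Big\{1,\frac{dP(\cdot|A)}{dP'(\cdot|O)}(B)\Big\}.\tag{A-1}$$

**One coding step.** Fix a law of $(A,B,O)$, and let boldface denote $n$-sequences. An encoder holds $\mathbf A$ and a message $m$ of rate $r$. It produces $\mathbf B$ and an index $\ell$ of rate $r'$ by sampling $(\mathbf B,m,\ell)$ from $P_{B|A}^n\times\delta_m\times\mathrm{Unif}$. A decoder holding $(\mathbf O,\ell)$ samples from $P_{B|O}^n\times\mathrm{Unif}\times\delta_\ell$ with the same process.

If $(\mathbf A,\mathbf B,\mathbf O)$ is i.i.d. with the fixed law, then (A-1) and the law of large numbers show that the decoder recovers $(\mathbf B,m)$ with vanishing error whenever
$$r-r'<I(B;O)-I(B;A).\tag{A-2}$$
The encoder does not depend on $O$, so it can serve several decoders. This step covers both Gel'fand–Pinsker and Wyner–Ziv coding.

**Encoding.** Use $K$ blocks, each made of $k$ sub-blocks of length $n$. Every step below has its own independent Poisson process. Fix a small $\delta>0$. The source first performs steps 1 and 2 for all blocks, and then step 3 for all blocks.

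1. For $j=1,\dots,k$, generate $\mathbf U_j$ with $A=(S^k,U^{j-1})$. It carries a fresh message of rate $R_j-\delta$, and $r'=0$.
2. For $j=1,\dots,k$, generate $\mathbf X_{2,j}$ with $A=(S^k,U^k,X_2^{j-1})$. Here $r=0$, and the index $\ell_j$ has rate $D_j+\delta$.
3. Generate $\mathbf V$ with $A=(S^k,U^k,X_2^k)$ and $r'=0$. Its message is the list $(\ell_1,\dots,\ell_k)$ of the next block, or a constant in the last block. Then draw $\mathbf X_1^k$ from its conditional law and send it.

The indices of the first block are sent in a preamble of length $O(n)$, independent of $K$. To see that this is possible, note that the law of $Y_2$ must depend on $x_1$ for some $x_2$ and some state of positive probability. Otherwise $V-(S^k,X_2^k)-Y_2^k$ would be a Markov chain, and the right side of (3) would not be positive. With the relay holding that $x_2$, the source–relay link has positive capacity.

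**Decoding.** Before sub-block $j$, the relay recovers $\mathbf X_{2,j}$ from $\ell_j$ with $O=(U^{j-1},X_2^{j-1},Y_2^{j-1})$, and sends it. After sub-block $j<k$, it recovers $\mathbf U_j$ with $O=(U^{j-1},X_2^j,Y_2^j)$. At the end of the block, it recovers $\mathbf V$ and the next indices with $O=(X_2^k,Y_2^k)$. The destination recovers $\mathbf U_1,\dots,\mathbf U_k$ and their messages in turn, with $O=(U^{j-1},Y_3^k)$.

**Analysis of the probability of error.** Consider the ideal system in which the relay always sends the intended input and all decoders are given the correct earlier decisions. In each block of this system, the variables are exactly i.i.d. with the chosen law. Each Poisson process affects them only through the output of its own step, so (A-1) applies. Conditions (1)–(3) give (A-2) for each of the finitely many decisions.

The real system agrees with the ideal one until the first wrong decision, so its error probability also vanishes. Fix a good realization of the coding randomness, and let $K\to\infty$ and $\delta\to0$.

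In the Gaussian case, send the preamble at half power with the relay silent. Let a terminal stop transmitting if it is about to violate its power constraint. The preamble leaves an energy margin proportional to $n$, so this event has vanishing probability. ∎

### B. Proof of Theorem 2

Let $U_i=(W,S^{i-1},Y_{3,i+1}^n)$. Let $T$ be an independent uniform time index, put $U=(T,U_T)$, and let $S,X_1,X_2,Y_2,Y_3$ be the variables at time $T$. No encoder observes $Y_{3,i}$, so the joint law has the stated form.

Summing the identity
$$H(S^i,Y_{3,i+1}^n|W)-H(S^{i-1},Y_{3,i}^n|W)=H(S_i|U_i)-H(Y_{3,i}|U_i)$$
over $i$ gives
$$\Gamma:=\tfrac1n\big[H(S^n)-H(Y_3^n|W)\big]=H(S|U)-H(Y_3|U).\tag{B-1}$$

Next expand $H(S^n,Y_2^n,Y_3^n|W)$ in two ways:
$$\begin{aligned}H(S^n)+nH(Y_2,Y_3|X_1,X_2,S)&=H(Y_3^n|W)+\sum_iH(S_i,Y_{2,i}|W,S^{i-1},Y_2^{i-1},Y_3^n)\\&\le H(Y_3^n|W)+nH(S,Y_2|U,X_2,Y_3).\end{aligned}$$
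The inequality holds because $X_{2,i}$ is a function of $Y_2^{i-1}$. Thus
$$\Gamma\le H(S,Y_2|U,X_2,Y_3)-H(Y_2,Y_3|X_1,X_2,S).\tag{B-2}$$

By Fano's inequality,
$$R\le H(Y_3)-H(S)+\Gamma+o(1).\tag{B-3}$$
Substituting (B-1) and (B-2) gives the two terms of the theorem. ∎

### C. Proof of Theorem 4

Let $(p,q)$ attain $R^*$ and put $t=a+b$. Then
$$2^{2R^*}=1+\frac{ab}t+\frac at\,c,\qquad 2^{2R^{\rm lo}}\ge1+\frac{ab}{1+t}+\frac{1+a}{1+t}\,c.$$
Since $a/t\le(1+a)/(1+t)$ and $ab\le t^2/4$,
$$R^*-R^{\rm lo}\le\psi\Big(\frac{ab}{t(1+t+ab)}\Big)\le\psi\Big(\frac t{(2+t)^2}\Big).\tag{C-1}$$
We have $t/(2+t)^2\le\min\{1/8,\,1/(1+t)\}$. Also $2^{2R^*}\le1+a\le1+t$, because $c\le a$. This proves the first two bounds.

Suppose the third fails. Then $R^*-C$ stays above a positive constant along some sequence of channels with $\nu\to0$. Scale these channels so that $N_3=1$. By (C-1), $t$ is bounded, so along a subsequence $(a,b)\to(a_\infty,b_\infty)$. Then $N_2\to0$, $p=\nu a\to0$ and $q\to b_\infty$. Both limits $a_\infty,b_\infty$ are positive, since $R^*\le\psi(\min\{a,b+c\})$. Hence
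$$R^*\to\psi\Big(\frac{a_\infty b_\infty}{a_\infty+b_\infty}\Big).$$
For a contradiction it suffices to show that, for any $0<a_0<a_\infty$ and $0<b_0<b_\infty$,
$$\liminf C\ge\tfrac12\log L,\qquad L:=1+\frac{a_0b_0}{a_0+b_0}.\tag{C-2}$$

**The auxiliary process.** The construction is modeled on the all-pass filters of Gaussian feedback coding [14]. Put
$$g=\sqrt{1+a_0},\qquad v=\frac{L^2}{(L-1)(g^2-L)}>0.$$
Let $(\varepsilon_j)_{j\in\mathbb Z}$ be i.i.d. $\mathcal N(0,v)$, and let $z$ denote the unit delay. Define stationary processes
$$A=\Big(1-\frac gLz\Big)\varepsilon,\qquad G=\frac{(g-1/g)(1-1/L)\,z}{1-z/g}\,\varepsilon,\qquad E=A-G=\frac{(1-gz)\big(1-\frac z{gL}\big)}{1-z/g}\,\varepsilon.$$
The variable $G_j$ depends only on the $\varepsilon_i$ with $i<j$, and
$$\operatorname{Var}G_j=v(g^2-1)(1-1/L)^2=b_0.$$

Let $B^{(s)}$ be $A$ plus independent white Gaussian noise of variance $1+s$. On $|z|=1$, the spectral densities of $E$ and $B^{(0)}$ are, respectively,
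$$vg^2\Big|1-\frac z{gL}\Big|^2\qquad\text{and}\qquad v\Big|1-\frac gLz\Big|^2+1=\frac{vg^2}L\Big|1-\frac zg\Big|^2.\tag{C-3}$$
Their difference is the positive constant $v(L-1)(g^2L-1)/L^2$. Thus $E$ is distributed as $B^{(0)}$ plus independent white noise.

Define
$$\rho_j(s)=h(E_j|E^{j-1})-h\big(B^{(s)}_j\,\big|\,B^{(s)}_1,\dots,B^{(s)}_{j-1}\big).$$
Adding independent white noise strictly increases a prediction error. So $\rho_j$ is continuous and decreasing in $s$, and $\rho_j(0)>0$. Reading the entropy rates from (C-3) gives, as $k\to\infty$,
$$\frac1k\sum_{j\le k}\rho_j(0)\to\tfrac12\log L,\qquad\frac1kh(E^k)-h(\varepsilon_1)\to\log g=\psi(a_0).\tag{C-4}$$

**The choice of variables.** Take i.i.d. $M_j\sim\mathcal N(0,1)$ and $X_j'\sim\mathcal N(0,p)$, with $S,\varepsilon,M,X'$ independent. For $\eta>0$ with $b_0+\eta^2<b_\infty$, put
$$U_j=S_j-E_j,\qquad X_{c,j}=G_j+\eta M_j,$$
and define the inputs by (6). They meet the power constraints far enough along the sequence. Choose $V$ coordinatewise as in (5) for the signal $X'$. The right side of (3) is then at least $k\psi(a)$.

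**Message rates.** We have $h(U_j|S^k,U^{j-1})=h(E_j|E^{j-1})$ and
$$Y_3-U=A+\eta M+X'+Z_3,\qquad Y_2+X_2-U=A+\eta M+X'+Z_2.$$
At each receiver, the conditional entropy of $U_j$ in (1) is at most that of the corresponding difference given its own past. Since $N_2\le1$, it follows that
$$R_j\ge\rho_j(\eta^2+p).\tag{C-5}$$

**Description rates.** From $(U_i,X_{2,i},Y_{2,i})$ the relay can form
$$\tilde E_i=Y_{2,i}-\bar\beta X_{c,i}-U_i=E_i+X_i'+Z_{2,i}.$$
Therefore
$$D_j\le h(X_{c,j}|X_c^{j-1},\tilde E^{j-1})-h(X_{c,j}|X_c^{j-1},E^k),$$
where the right side is nonnegative by data processing.

For fixed $k$ and $\eta$, the covariance of $(E^k,X_c^k)$ is nonsingular. As $p+N_2\to0$, the sum of these right sides therefore tends to
$$\sum_jh(X_{c,j}|X_c^{j-1},E^{j-1})-h(X_c^k|E^k)=h(E^k)-\sum_jh(E_j|E^{j-1},X_c^j)\le h(E^k)-kh(\varepsilon_1).\tag{C-6}$$
The equality is the chain rule for $h(E^k,X_c^k)$. The inequality holds because $\varepsilon_j$ is independent of $(E_j-\varepsilon_j,E^{j-1},X_c^j)$.

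Now choose $k$ large, then $\eta$ small, and then go far along the sequence. Since $a_0<a_\infty$, (C-4) and (C-6) give (3). By (C-4) and (C-5), all $R_j$ are positive, and their average is at least $\frac12\log L$ minus an arbitrarily small amount. None of these estimates depends on $Q$. Theorem 1 gives (C-2). ∎

### D. Proof of Theorem 5

We first reduce to Gaussian variables, using the doubling method of Geng and Nair [15].

**Lemma 1.** *Let $\Xi$ be a random vector with $\mathbb E\,\Xi\Xi^{\mathsf T}\preceq\Sigma$, and let $S,X_2,Y_2,Y_0$ be fixed linear functions of $\Xi$. Let $Y=Y_0+Z'$, where $Z'$ is a nondegenerate Gaussian independent of $(U,\Xi)$. Suppose that*
$$F_1=h(S|U)-h(Y|U),\qquad F_2=h(S,Y_2|X_2,Y,U)$$
*are finite. Then there is a centered Gaussian $\Xi$ with covariance at most $\Sigma$ for which, with $U$ constant, neither quantity is smaller.*

**Proof:** Fix $\delta>0$. Obtain $\tilde S,\tilde X_2,\tilde Y_2,\hat\Xi$ from $S,X_2,Y_2,\Xi$ by adding mutually independent $\mathcal N(0,\delta)$ noises to all coordinates. Define
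$$\tilde F_1=h(\tilde S|U)-h(Y|U),\qquad\tilde F_2=h(\tilde S,\tilde Y_2|\tilde X_2,Y,U),\qquad\tilde F_3=h(\hat\Xi,\tilde S|Y,U).$$
Maximize $\tilde F_3$ over all laws of $(U,\Xi)$ subject to
$$\tilde F_1\ge F_1,\qquad\tilde F_2\ge F_2,\qquad\mathbb E\,\Xi\Xi^{\mathsf T}\preceq\Sigma,$$
where $F_1,F_2$ are the given numbers. The original law is feasible, as is seen by conditioning on the added noises.

*A maximizer exists.* Given $U=u$, each $\tilde F_i$ is a signed sum of entropies of linear images of $\Xi$ in nondegenerate Gaussian noise. Such entropies are continuous under weak convergence with bounded second moments [15, Appendix II]. Their absolute values are $O\big(1+\log(1+\mathbb E[\|\Xi\|^2\mid U=u])\big)$.

By Carathéodory's theorem we may let $U$ take a fixed finite number of values. Along a maximizing sequence, pass to a subsequence on which their probabilities converge. The conditional laws with positive limiting probability have bounded second moments, so they converge weakly along a further subsequence. A value of probability $w\to0$ contributes $O(w\log(1/w))\to0$. The moment constraint survives the limit by Fatou's lemma. So the limit is a maximizer.

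*The maximizer is conditionally Gaussian.* Take two independent copies $(U,\Xi)$ and $(U',\Xi')$ of it, and put $\mathbf U=(U,U')$ and $\Xi_\pm=(\Xi\pm\Xi')/\sqrt2$. Rotate all noises and outputs in the same way. The rotated noises are again independent with the same laws, and joint entropies are unchanged.

Let $\tilde F_i^\pm$ be the functionals of $(U_\pm,\Xi_\pm)$, where $U_+=(\mathbf U,Y_-)$ and $U_-=(\mathbf U,\tilde S_+)$. Then
$$\begin{aligned}2\tilde F_1&=\tilde F_1^++\tilde F_1^-,\\2\tilde F_2&\le\tilde F_2^++\tilde F_2^-,\\2\tilde F_3&=\tilde F_3^++\tilde F_3^--I(\hat\Xi_-,\tilde S_-;\hat\Xi_+,Y_+|\tilde S_+,Y_-,\mathbf U).\end{aligned}$$
For the first line, add and subtract $h(\tilde S_+,Y_-|\mathbf U)$. For the other two, apply the chain rule with the plus variables first, and in the second line drop the extra conditioning.

The equal mixture of $(U_+,\Xi_+)$ and $(U_-,\Xi_-)$, with the sign included in the auxiliary variable, is therefore feasible. Maximality forces the mutual information to vanish. Gaussian characteristic functions have no zeros, so the noises in $\hat\Xi_\pm$ can be divided out. Thus $\Xi_+$ and $\Xi_-$ are independent given $(\tilde S_+,Y_-,\mathbf U)$.

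Conditioning on $(\tilde S_+,Y_-)$ reweights the law of $(\Xi_+,\Xi_-)$ by a positive function of $\Xi_+$ times a positive function of $\Xi_-$. Hence they are already independent given $\mathbf U$.

The Kac–Bernstein theorem [16, Sec. XV.8] states that independent variables with independent sum and difference are Gaussian with equal variances. Applied to every linear functional, it shows that all conditional laws of $\Xi$ are Gaussian with one common covariance $\Sigma_\delta\preceq\Sigma$. The functionals are translation invariant, so $\mathcal N(0,\Sigma_\delta)$ with constant $U$ is feasible.

*Removing the noise.* Let $\delta\to0$ along a sequence on which $\Sigma_\delta$ converges. For Gaussian laws the first functional is half the logarithm of a ratio of variances, and that ratio converges. The second is upper semicontinuous, because $\det\operatorname{Cov}(B|O)=\min_M\det\operatorname{Cov}(B-MO)$ for jointly Gaussian $B,O$. The limit has the required properties. ∎

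**Reduction to an inequality between variances.** Let $Z'=Z_3$ in the general model and $Z'=Z_3-Z_2$ in the degraded model, and let $N'=\operatorname{Var}Z'$. Appendix B holds with differential entropies. These are finite, because $h(S^n,Y_2^n,Y_3^n|W)$ and all second moments are finite. Also $h(Y_3)-h(S)\le\Delta_Q$. With $Y=Y_3$ in Lemma 1, (B-1)–(B-3) give
$$R\le\Delta_Q+\min\{F_1,\ F_2-h(Z_2,Z')\}+o(1).\tag{D-1}$$

Write $X_1=\kappa X_2+X'$ with $\mathbb E X'X_2=0$, and put $X_c=(1+\kappa)X_2$. The numbers $p=\mathbb EX'^2$ and $q=\mathbb EX_c^2$ satisfy (4). The noise $Z'$ is independent of $(U,\Xi)$, where $\Xi=(S,X_2,X',Z_2)$. The last three coordinates of $\Xi$ have second-moment matrix $\operatorname{diag}(\mathbb EX_2^2,p,N_2)$.

Apply Lemma 1 with $\Sigma=\mathbb E\,\Xi\Xi^{\mathsf T}$. Then add to the resulting Gaussian vector an independent Gaussian vector that restores the covariance of the last three coordinates to this diagonal matrix. Choose its first coordinate so that $Y_3$ does not change. Neither $F_1$ nor $F_2$ decreases, as is seen by conditioning on the added vector.

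So we may assume that $U$ is constant, that $\Xi$ is Gaussian, and that $X_2,X',Z_2,Z'$ are independent with their original second moments. Write the minimum in (D-1) as $\frac12\log\Lambda$ and put $x=\Lambda-1$. We may assume $x>0$.

Let $\Upsilon=\mathbb E[Y_3|X_2]$, $\Omega=Y_3-\Upsilon$ and $\sigma^2=\operatorname{Var}\Omega$. Then $\mathbb E[S|X_2]=\Upsilon-X_c$, and completing the square gives
$$\mathbb E(\Upsilon-X_c)^2-\Lambda\,\mathbb E\Upsilon^2\le\Lambda q/x.$$
The first entry of the minimum says that $\Lambda\operatorname{Var}Y_3\le\operatorname{Var}S$. The two entries therefore yield
$$\Lambda\sigma^2\le\operatorname{Var}(S|X_2)+\frac{\Lambda q}x,\qquad\Lambda\sigma^2\le\frac{\det\operatorname{Cov}(S,Y_2,Y_3|X_2)}{N_2N'}.\tag{D-2}$$
Here $\operatorname{Var}(S|X_2)=\operatorname{Var}(\Omega-X'-Z_3)$. By a unimodular change of variables, the determinant equals $\det\operatorname{Cov}(X'+Z_2,\,X'+Z_3,\,\Omega)$.

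**The degraded model.** Write $\Omega=\mu(X'+Z_2)+Z'+\Phi$, where $\Phi$ has variance $f$ and is independent of $(X'+Z_2,Z')$. Then $\sigma^2=\mu^2(p+N_2)+N'+f$, and (D-2) reads
$$\Lambda\sigma^2\le(1-\mu)^2(p+N_2)+f+\frac{\Lambda q}x,\qquad\Lambda\sigma^2\le(1+a)f.$$
The second inequality gives $x<a$. Add the two with weights $\bar\lambda$ and $\lambda=x/a$. The terms in $f$ cancel, leaving
$$\Lambda N'\le(p+N_2)\big[\bar\lambda(1-\mu)^2-\Lambda\mu^2\big]+\frac{\bar\lambda\Lambda q}x\le\frac{\bar\lambda\Lambda(p+q)}x.$$
In the last step, the maximum of the bracket over $\mu$ is $\bar\lambda\Lambda/(x+\lambda)$, and $(p+N_2)/(x+\lambda)=p/x$. Hence
$$\frac1x\ge\frac1a+\frac{N_3-N_2}{p+q}=\frac{a+b}{a(b+c)}.$$
With (D-1), this proves the first claim.

**The general model.** Scale so that $N_3=1$, and hence $p=c$ and $q=b$. Write $\Omega=\mu X'+\mu'Z_2+Z_3+\Phi$, where $\Phi$ has variance $f$ and is independent of $(X',Z_2,Z_3)$. Put $y=(1-\mu)\sqrt c$ and $w=\mu'\sqrt{N_2}$. Then
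$$\sigma^2=(\sqrt c-y)^2+w^2+1+f.$$
The determinant in (D-2) is $pN_2(1-\mu+\mu')^2+f(pN_2+p+N_2)$. So (D-2) reads
$$\Lambda\sigma^2\le y^2+w^2+f+\frac{\Lambda b}x,\qquad\Lambda\sigma^2\le(y+\sqrt a\,w)^2+(1+a+c)f.\tag{D-3}$$

Applying Cauchy–Schwarz to $y+\sqrt a\,w=\sqrt c+(y-\sqrt c)+\sqrt a\,w$ bounds the last right side by $(1+a+c)\sigma^2$. Thus $0<x\le(1+\nu)a$. Put
$$\omega=\sqrt\nu,\qquad\theta=\frac1{1+\omega},\qquad\lambda=\frac{\theta x}a,\qquad\tau=\frac{\bar\lambda}x=\frac1x-\frac\theta a.$$
Since $\theta(1+\nu)\le1$, we have $\lambda\le1$ and $\lambda(a+c)\le x$.

Add the inequalities (D-3) with weights $\bar\lambda$ and $\lambda$. The coefficient of $f$ on the right is at most $\Lambda$, so $f$ may be dropped. This gives
$$\Lambda(1+c-\tau b)\le2\Lambda\sqrt c\,y-\big[(x+\lambda)(y^2+w^2)-\lambda(y+\sqrt a\,w)^2\big].$$
The quadratic form in brackets is positive definite, because $x>\lambda a$. The $(1,1)$ entry of the inverse of its matrix is
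$$\frac1{x+\lambda}\Big(1+\frac\lambda{x-\lambda a}\Big)=\frac{1+\zeta}x,\qquad\zeta:=\frac{\theta}{\omega(a+\theta)}.$$
Maximizing over $(y,w)$ and using $(1+\zeta)(a+\theta)=a+1/\omega$, we obtain
$$1+c-\tau b\le c(1+\zeta)\Big(\tau+\frac{a+\theta}a\Big)=\tau c(1+\zeta)+c+\omega.$$

Since $c\zeta\le\omega$, it follows that $\tau\ge(1-\omega)/(b+c+\omega)$. Together with $\theta\ge1-\omega$, this yields
$$\frac1x\ge(1-\omega)\Big(\frac1a+\frac1{b+c+\omega}\Big).$$
The map $s\mapsto as/(a+s)$ is 1-Lipschitz on $s\ge0$, so $(1-\omega)x\le\frac{a(b+c)}{a+b+c}+\omega$. Therefore
$$(1-\sqrt\nu)\,\Lambda\le1+\frac{a(b+c)}{a+b+c}\le2^{2R^*}.$$
With (D-1), this proves the second claim. ∎
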